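# Partially exchangeable jump processes with local rates: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeng characterized the vertex reinforced jump process (VRJP) on graphs without bridges, among processes with jump rates $f_{ij}(l_j)$, and left open the case of rates $f_{ij}(l_i,l_j)$. We classify, on every connected locally finite graph, the partially exchangeable processes whose rate across an edge depends on the local times at both endpoints and on the two crossing numbers of the edge. On a 2-connected graph they are the Markov processes in an environment with independent edges, the VRJPs with independent random conductances, and one further family that exists only on cycles. This settles Zeng's open case. We also remove his assumptions on the graph and on the smoothness of the time change, and show that the form of the time change is forced under a $C^1$ hypothesis.

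## 1. Introduction

### 1.1 Setting

Let $G=(V,E)$ be a connected, locally finite simple graph, finite or infinite, with at least one edge. All processes start at a fixed vertex $o$, are right-continuous, and jump along edges. A process is killed if its jumps accumulate. Write $l_i$ for the time spent at $i$ so far and $N_{ij}$ for the number of jumps from $i$ to $j$ so far.

A process $X$ is **edge-local** if, when at $i$, it jumps to a neighbour $j$ at rate
$$f_{ij}(N_{ij},N_{ji};l_i,l_j),$$
where each $f_{ij}:\mathbb Z_{\ge0}^2\times[0,\infty)^2\to(0,\infty)$ is continuous.

A process $Y$ is **partially exchangeable** (PE) [2, 5] if, for every $\delta>0$ and every string $\xi\in V^{M+1}$, the probability $\mathbb P(Y_0=\xi_0,\dots,Y_{M\delta}=\xi_M)$ depends only on $\xi_0$ and the transition counts of $\xi$.

A **separable clock** is $D(t)=\sum_i h_i(l_i(t))$, where the $h_i$ are increasing homeomorphisms of $[0,\infty)$. The time-changed process $Y=X\circ D^{-1}$ has local times $\ell_i=h_i(l_i)$.

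For $W_{ij}=W_{ji}\ge0$ and $\theta_i>0$, let $\mathrm{VRJP}(W,\theta)$ be the process with rates
$$W_{ij}\,L_j/L_i,\qquad L_i=\sqrt{\theta_i+\ell_i}.$$
This is the usual VRJP, with rates $2W_{ij}\sqrt{\theta_i\theta_j}\,(1+l_j)$, in the Sabot–Tarrès clock $h_i(l)=\theta_i(l^2+2l)$ [7].

A graph is **2-connected** if it has at least three vertices and stays connected after the removal of any vertex. The **blocks** of $G$ are its bridges and its maximal 2-connected subgraphs.

### 1.2 Previous results

Zeng [10, Theorem 4] assumes that:

1. the rates are $f_{ij}(l_j)$;
2. every edge of $G$ lies on a cycle;
3. $X$ is PE in a separable clock whose $h_i$ are $C^2$ diffeomorphisms.

He concludes that $X$ is a time-changed VRJP. (Constant rates must be counted as a degenerate case.) He remarks that he cannot treat rates $f_{ij}(l_i,l_j)$, apart from those of the form $f_i(l_i)f_j(l_j)$. To my knowledge this is the strongest previous characterization of this kind.

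In discrete time, Zabell [9] characterized Dirichlet environments and Rolles [6] characterized the edge reinforced random walk; see also [4]. The randomized $\star$-VRJP of Sabot and Tarrès [8] is a later example that is PE after a time change, but its rates are in general not edge-local.

### 1.3 New results

For an edge-local process $Y$ and a block $H$, let $Y^H$ be the process on $H$ with the same rate functions, started at the vertex of $H$ nearest to $o$.

**Theorem 1.** (a) If $X$ is edge-local and $Y=X\circ D^{-1}$ is PE for a separable clock, then every $h_i$ is $C^1$ with $h_i'>0$. In particular $Y$ is edge-local.

(b) An edge-local process $Y$ is PE if and only if, for every block $H$, the law of $Y^H$ is of one of the following types, averaged over the random parameters.

* **Type I.** A Markov jump process with random rates $q_{ij}\ge0$, where the pairs $(q_{ij},q_{ji})$ are independent over the edges.
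* **Type II.** $\mathrm{VRJP}(W,\theta)$ with deterministic $\theta$ and independent random conductances $W_e\ge0$.
* **Type III.** Here $H$ is a cycle $\mathbb Z/d\mathbb Z$ and the walk starts at $0$. Take a birth-and-death process on $\mathbb Z$ with rates $q_z^\pm>0$ such that $q_z^++q_z^-$ and $q_z^+q_{z+1}^-$ are $d$-periodic. Independently delete each edge $e$ of $H$, together with its lifts, with some probability $p_e\in[0,1)$. Project the resulting process to $H$.
* **Type IV.** Here $H$ is a single edge. The law is a mixture of Markov jump processes and of a process that jumps at most once.

No recurrence, reversibility or differentiability is assumed. With Gamma variables, the jump chains of types I and II include the random walk in Dirichlet environment and, by [7], the edge reinforced random walk. For an example of type III, toss a coin to decide whether the clockwise and anticlockwise rates are $(2,1)$ or $(1,2)$.

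The next theorem settles the case left open in [10].

**Theorem 2.** Let $X$ have positive continuous rates $f_{ij}(l_i,l_j)$, and suppose that $Y=X\circ D^{-1}$ is PE for a separable clock.

(a) If $G$ is 2-connected, then $Y$ has constant rates or is $\mathrm{VRJP}(W,\theta)$ with deterministic parameters.

(b) For general $G$, the conclusion of (a) holds on each 2-connected block. On each bridge, $Y^H$ is a mixture of Markov processes with rates $(q,c/q)$, where $c>0$ is deterministic.

(c) If $f_{ij}$ depends only on $l_j$, then, for every connected $G$, either all $f_{ij}$ are constant, or $f_{ij}(x)=W_{ij}(\varphi_j+x)$ with $W_{ij}=W_{ji}>0$ and $\varphi_j>0$.

Part (c) is Zeng's theorem without assumption 2 and without smoothness of the clock.

Part (a) fails on every graph with a cut vertex $v$, including two triangles sharing a vertex, which satisfy assumption 2. To see this, use the rates of $\mathrm{VRJP}(1,1)$ on one block containing $v$, and rate $1$ elsewhere. The process is PE by Theorem 1. The ratio of two exit rates from $v$ is $\sqrt{(1+\ell_j)/(1+\ell_v)}$, which varies during a stay at $v$. For a time-changed Markov process or VRJP, such ratios are constant during each stay.

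Two further structural assumptions can also be dropped.

**Theorem 3.** (a) Let $G$ be 2-connected and let $X$ have positive $C^1$ rates $f_{ij}(l_i,l_j)$. Let
$$D(t)=\int_0^t g_{X_s}(l(s))\,ds,$$
where each $g_i>0$ is a function of the whole local time vector, is $C^1$ in every finite set of coordinates, and satisfies $\int_0^\infty g_i(l+s\mathbf 1_i)\,ds=\infty$ for all $l$. If $X\circ D^{-1}$ is PE, then $g_i$ depends only on $l_i$. Thus $D$ is separable and Theorem 2(a) applies.

(b) Let $G$ have no triangles, for example $G=\mathbb Z^d$. Allow the positive continuous rate from $i$ to $j$ to depend on $N_{ij},N_{ji},l_i$ and the local times at all neighbours of $i$. If $X$ is PE in a separable clock, then $X$ is edge-local, so Theorem 1 applies.

As in [10], we compare the densities of equivalent trajectories. The new step is to derive from these comparisons an overdetermined differential system on each edge, which can be solved completely.

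We use **Bernstein's theorem** in dimensions $d=1,2$ [1, Chapter 4]: a smooth function $\psi$ on $[0,\infty)^d$ with $(-1)^{|\alpha|}\partial^\alpha\psi\ge0$ for all multi-indices $\alpha$ is the Laplace transform of a finite positive measure on $[0,\infty)^d$.

## 2. Densities, clocks and blocks

A **history** $\sigma$ is a path $o=i_0,\dots,i_n$ with holding times $t_0,\dots,t_n\ge0$. Steps with zero holding time are called instantaneous. Two histories are **equivalent** if they have the same counts $N$ and local times $\ell$. They then have the same endpoint and the same number of visits to each vertex.

For a process with rates $r_{ij}$, put
$$p(\sigma)=\prod_{\text{jumps }i\to j}r_{ij}\ \cdot\ \exp\Big(-\int\sum_{j\sim\sigma_t}r_{\sigma_tj}\,dt\Big),$$
where each jump rate is evaluated just before the jump. For a fixed total duration, $p$ is the density of the trajectory with respect to Lebesgue measure on the jump times.

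Cut a trajectory on $[0,M\delta]$ into its pieces on the intervals $[k\delta,(k+1)\delta]$. Given the string $\xi$ of its values on the grid, call a permutation of the pieces **admissible** if the new first piece starts at $o$ and consecutive endpoints match. Part (b) of the following lemma is essentially [10, Propositions 1 and 2].

**Lemma 4.** (a) If $Y$ is PE, admissible permutations preserve probabilities.

(b) If $Y$ has a density $p$ that is continuous in the holding times, then $Y$ is PE if and only if equivalent histories have equal densities.

*Proof.* (a) For cylinder events on the grids of mesh $2^{-r}\delta$, this is the definition of PE. These events generate the $\sigma$-field.

(b) Two strings starting at $o$ with equal transition counts are related by an admissible permutation. It preserves $(N,\ell)$ and Lebesgue measure on the jump times. This proves sufficiency.

Conversely, let $\sigma,\sigma'$ be equivalent. Adding the same number to all holding times preserves equivalence. For fixed paths, equivalence is a linear condition with integer coefficients. By continuity, we may therefore assume that all holding times are positive multiples of some $\delta$.

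For $\varepsilon<\delta$, let $U_\sigma$ be the event that, over the duration of $\sigma$, the process follows the path of $\sigma$ and makes each of its $n$ jumps less than $\varepsilon$ before the corresponding time in $\sigma$. On this event $\ell_i/\delta$ pieces start at $i$. Of these, $N_{ij}$ contain a single jump to $j$ in their last $\varepsilon$ units of time, and the rest are constant. So an admissible permutation maps $U_\sigma$ onto $U_{\sigma'}$. Divide $\mathbb P(U_\sigma)=\mathbb P(U_{\sigma'})$ by $\varepsilon^n$ and let $\varepsilon\to0$. ∎

**Lemma 5.** Let the rates of $X$ be positive functions of $(N,l)$, continuous in $l$. If $Y=X\circ D^{-1}$ is PE for a separable clock, then each $h_i$ is $C^1$ on $[0,\infty)$ with $h_i'>0$.

*Proof.* Fix $j\sim i$, an integer $T\ge2$, and a self-avoiding path from $o$ to $i$. Consider the event that during $[0,T]$ the process $Y$ follows this path, jumps to $j$ and back, and makes no other jump. Let $z$ be the vector of holding times before reaching $i$, with sum $|z|$. Let $s$ be the first holding time at $i$, and $w$ the following holding time at $j$.

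Put $\kappa=h_i^{-1}$. The corresponding holding times of $X$ are $\kappa(s)$ and the image of $(z,w)$ under a homeomorphism not involving $s$. On our event, the law of $(z,s,w)$ is therefore
$$F(z,s,w)\,d\kappa(s)\,\Lambda(dz,dw),\qquad |z|+s+w<T,$$
where $\Lambda$ has full support and $F$ is continuous and positive up to the boundary.

For rationals $0<a<b<c<T$, exchange the time intervals $[a,b]$ and $[b,c]$. On the set
$$\{|z|<a,\quad b<|z|+s,\quad |z|+s+w<c\}$$
this is an admissible permutation, and it acts by $s\mapsto s-(b-a)$.

Apply Lemma 4(a) to these countably many maps. For $\Lambda$-almost every $(z,w)$, the measure $F(z,s,w)\,d\kappa(s)$ on $(0,T-|z|-w)$ gives equal mass to compact subintervals that are rational translates of each other. It is thus a positive multiple of Lebesgue measure. Choosing such a pair with $|z|+w<1$ shows that $\kappa$ has a continuous positive derivative on $[0,T-1]$. Since $T$ is arbitrary, the lemma follows. ∎

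The rates of $Y$ are then $r_{ij}=f_{ij}/h_i'(l_i)$, evaluated at $l_v=h_v^{-1}(\ell_v)$. This proves Theorem 1(a).

**Lemma 6.** An edge-local process $Y$ is PE if and only if every $Y^H$ is PE.

*Proof.* A path that leaves a block can return only through the vertex by which it left. Deleting from a history $\sigma$ everything outside $H$ therefore gives a history $\sigma^H$ for $Y^H$, possibly empty. Grouping factors by edges gives
$$p(\sigma)=\prod_H p^H(\sigma^H).$$
Equivalent histories have equivalent traces $\sigma^H$, which proves sufficiency.

Conversely, precede two equivalent histories in $H$ by the same instantaneous shortest path from $o$. The resulting histories are equivalent and have identical traces on every other block. Their factors $p^H$ are therefore equal. ∎

## 3. The four types

For an oriented edge $ij$, we use the following notation in Sections 3–5:
$$m=N_{ij},\quad n=N_{ji},\quad k=m-n,\quad x=\ell_i,\quad y=\ell_j,$$
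$$u_{m,n}(x,y)=r_{ij}(m,n;x,y),\qquad v_{m,n}(x,y)=r_{ji}(n,m;y,x).$$

### 3.1 They are partially exchangeable

Markov jump processes are PE, as are processes that jump at most once and mixtures of PE processes. This covers types I and IV.

For type II, put $z_{ij}=2(L_iL_j-\sqrt{\theta_i\theta_j})$, so that
$$dz_{ij}=(L_j/L_i)\,dx+(L_i/L_j)\,dy .$$
By induction along the history, $\mathrm{VRJP}(W,\theta)$ has the known density (see [10])
$$\frac{L_{\rm end}}{\sqrt{\theta_o}}\prod_i\frac{\sqrt{\theta_i}}{L_i}\prod_{\{i,j\}\in E}W_{ij}^{N_{ij}+N_{ji}}e^{-W_{ij}z_{ij}},$$
where "end" is the final vertex. This depends only on $(N,\ell)$.

For type III, condition on the deleted edges. If some edge is deleted, the lifted walk stays in an interval on which the projection is injective, so the projected process is Markov. If none is deleted, periodicity shows that the density is
$$\Pi\cdot\prod_{i=0}^{d-1}(q_i^+q_{i+1}^-)^{\min(N_{i,i+1},N_{i+1,i})}e^{-(q_i^++q_i^-)\ell_i}.$$
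Here $\Pi$ is the product of the rates along the segment from $0$ to the lifted endpoint. That endpoint is determined by $N$.

With Lemma 6, this proves the "if" part of Theorem 1(b).

### 3.2 Their rates

In types I–III the edges carry independent random parameters. Given the parameters, the density is a product of edge factors, each involving only the parameter of that edge. The parameters therefore stay independent given the history, and the averaged rates follow from Bayes' formula on a single edge.

For type I,
$$u_{m,n}=\frac{M_{m+1,n}}{M_{m,n}},\quad v_{m,n}=\frac{M_{m,n+1}}{M_{m,n}},\quad M_{m,n}=\mathbb E\big[q_{ij}^mq_{ji}^ne^{-q_{ij}x-q_{ji}y}\big].\tag{I}$$

For type II,
$$(u_{m,n},v_{m,n})=\Big(\frac{L_j}{L_i},\frac{L_i}{L_j}\Big)\frac{M_{m+n+1}}{M_{m+n}},\qquad M_s=\mathbb E\big[W_{ij}^se^{-W_{ij}z_{ij}}\big].\tag{II}$$

These rates are edge-local whenever all the moments involved are finite and positive.

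For type III, consider the edge $(i,i+1)$ with $0\le i<d$. When the walker is at one of its endpoints, the net count $k$ determines the lifted position. Put $\bar u_k=q^+_{i+kd}$, $\bar v_{k+1}=q^-_{i+kd+1}$ and $C=p_e/(1-p_e)$. Then
$$(u_{m,n},v_{m,n})=\begin{cases}(\bar u_k,\bar v_k),&(m,n)\ne(0,0),\\[2pt] (\bar u_0,\bar v_0)\big/\big(1+Ce^{\bar u_0x+\bar v_0y}\big),&(m,n)=(0,0).\end{cases}\tag{III}$$

### 3.3 A single edge

**Lemma 7.** An edge-local PE process on a single edge is of type IV. More precisely, on the event $\mathcal E$ that it jumps at least twice, its law is a mixture of Markov processes with rates $(q,q')$, under a measure $\mu$ on $(0,\infty)^2$ of mass $\mathbb P(\mathcal E)$.

*Proof.* Let $p_s(x,y)$ be the density of histories with $s$ jumps, time $x$ at $o$ and time $y$ at the other vertex. For even $s\ge2$, the function $p_s$ decreases in $x$. The probability of making exactly $s$ jumps in all is
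$$\int_{(0,\infty)^s}p_s(\infty,t_1+t_3+\dots+t_{s-1})\,dt_0\cdots dt_{s-1}.$$
The integrand does not depend on $t_0$, so this finite integral is zero. The same argument with $t_1$ applies to odd $s\ge3$. Thus on $\mathcal E$ the successive holding times $S_1,T_1,S_2,T_2,\dots$ are almost surely all finite.

The rest is a classical argument (compare [3]). The first $2n$ holding times have density $p_{2n}(\Sigma_n,\Sigma_n')$, where $\Sigma_n=\sum_{a\le n}S_a$ and $\Sigma_n'=\sum_{a\le n}T_a$. Given these sums, the two vectors are independent and uniform on simplices. Take $r<n$ and positive $s_a,t_a$ for $a\le r$, with sums $s,t$. Then
$$\mathbb P(\mathcal E;\ S_a>s_a,\ T_a>t_a\ \forall a\le r)=\mathbb E\big[\mathbf 1_{\mathcal E}(1-s/\Sigma_n)_+^{n-1}(1-t/\Sigma'_n)_+^{n-1}\big].$$

Along a subsequence, the law of $(n/\Sigma_n,n/\Sigma_n')$ on $\mathcal E$ converges to a measure $\mu$ on $[0,\infty]^2$. Since $(1-sq/n)_+^{n-1}\to e^{-sq}$ uniformly in $q$, the probability equals $\int e^{-qs-q't}d\mu$. The holding times are positive and finite, so $\mu$ is carried by $(0,\infty)^2$. ∎

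Rates determine the law. To finish Theorem 1, it therefore remains to show that on a 2-connected graph the rates have the form (I), (II) or (III).

## 4. The edge equations

In Sections 4 and 5, $G$ is 2-connected and $Y$ is edge-local and PE. Write its density as $p(N,\ell)$.

**Proposition 8.** There are smooth functions $a_k^{ij}$ on $[0,\infty)$, indexed by oriented edges $ij$ and $k\in\mathbb Z$, with the following properties.

(i) Fix $ij$ and write $a_k=a_k^{ij}(x)$ and $b_k=a_{-k}^{ji}(y)$. Define $\alpha_k(x),\beta_k(y)$ by
$$\alpha_0=\beta_0=0,\qquad a_k=\alpha_k-\alpha_{k-1},\qquad b_k=\beta_k-\beta_{k+1}.$$
There are smooth positive functions $\phi_{m,n}$ on $[0,\infty)^2$ with
$$u_{m,n}=\phi_{m+1,n}/\phi_{m,n},\qquad v_{m,n}=\phi_{m,n+1}/\phi_{m,n},\tag{1}$$
$$\partial_x\log\phi_{m,n}=\alpha_k-u_{m,n},\qquad \partial_y\log\phi_{m,n}=\beta_k-v_{m,n}.\tag{2}$$

(ii) For distinct neighbours $j,j'$ of $i$,
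$$a_k^{ij}=a_{k'}^{ij'}\quad\text{whenever }\deg i\ge3\ \text{ or }\ k+k'=\mathbf 1_{i=o}.\tag{3}$$

*Proof.* **Step 1: available counts.** Let $(m_j,n_j)_{j\sim i}$ be nonnegative integers, not all zero, with
$$\sum_{j\sim i}(m_j-n_j)=\mathbf 1_{i=o}-1.\tag{4}$$
Then some path from $o$ to $i$ visits all neighbours of $i$ and has $(N_{ij},N_{ji})=(m_j,n_j)$ for all $j\sim i$. Indeed, alternate the prescribed entries and exits, and join them inside the connected graph $G-i$. Since $\deg i\ge2$, the counts on any one edge can be prescribed freely.

**Step 2: factorization.** Take a history ending at $i$ with given data $(m,n,x,y)$ on the edge $ij$. Let $\gamma$ be a path from $i$ to $j$ avoiding that edge. Compare two instantaneous continuations: the loop $iji$ followed by $\gamma$, and $\gamma$ followed by the loop $jij$. They are equivalent, and $\gamma$ contributes the same factor to both. Hence
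$$u_{m,n}v_{m+1,n}=v_{m,n}u_{m,n+1}.$$
So there are unique positive continuous functions $\Phi^{ij}_{m,n}$ that satisfy (1) and $\Phi^{ij}_{0,0}=1$. By uniqueness, $\Phi^{ij}_{m,n}(x,y)=\Phi^{ji}_{n,m}(y,x)$.

We claim that
$$p(N,\ell)=Z(\ell)\prod_{\{i,j\}\in E}\Phi^{ij}_{N_{ij},N_{ji}}(\ell_i,\ell_j),\tag{5}$$
with $Z$ independent of $N$. The quotient of $p$ by the product is unchanged by instantaneous continuations. Any two histories with the same $\ell$ have equivalent instantaneous continuations: close each path into a loop at $o$, then append the other loop. This proves (5). The function $Z$ is positive and continuous in every finite set of coordinates.

**Step 3: waiting at a vertex.** Let $\ell^i$ be $\ell$ with its $i$th coordinate set to zero. In a history ending at $i$, move all the time spent at $i$ to the last visit. This gives
$$p(N,\ell)=p(N,\ell^i)\exp\Big(-\sum_{j\sim i}\int_0^{\ell_i}r_{ij}(N_{ij},N_{ji};s,\ell_j)\,ds\Big).$$
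Define
$$\Theta^{ij}_{m,n}(x,y)=\log\frac{\Phi^{ij}_{m,n}(x,y)}{\Phi^{ij}_{m,n}(0,y)}+\int_0^xu_{m,n}(s,y)\,ds.$$
By (5), for all counts allowed in Step 1 and all $\ell$ supported on $i$ and its neighbours,
$$\sum_{j\sim i}\Theta^{ij}_{m_j,n_j}(\ell_i,\ell_j)=\log Z(\ell^i)-\log Z(\ell).\tag{6}$$

We draw three consequences.

First, adding $(1,1)$ to one pair $(m_j,n_j)$ preserves (4). So $\Theta^{ij}_{m,n}=\Theta^{ij}_k$ depends only on $k=m-n$.

Second, take $\ell=x\mathbf 1_i+y\mathbf 1_j$ in (6). It follows that
$$A_k^{ij}(x):=\Theta_k^{ij}(x,y)+\log\frac{Z(x\mathbf 1_i+y\mathbf 1_j)}{Z(y\mathbf 1_j)}\tag{7}$$
does not depend on $y$.

Third, compare the net counts $(k,k'-1)$ and $(k-1,k')$ on the edges $ij,ij'$. Condition (4) can be met using a third edge if $\deg i\ge3$. If $\deg i=2$, it reads $k+k'=\mathbf 1_{i=o}$. In these cases (6) and (7) give
$$A_k^{ij}-A_{k-1}^{ij}=A_{k'}^{ij'}-A_{k'-1}^{ij'}.\tag{8}$$

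**Step 4: smoothness.** Put $A_k=A_k^{ij}(x)$, $B_k=A_{-k}^{ji}(y)$ and
$$\psi_{m,n}=\Phi^{ij}_{m,n}\,Z(x\mathbf 1_i+y\mathbf 1_j)\,e^{-A_k-B_k}.$$
Equation (7), for both orientations of the edge, gives
$$\partial_x\psi_{m,n}=-u_{m,n}\psi_{m,n}=-e^{A_{k+1}-A_k}e^{B_{k+1}-B_k}\psi_{m+1,n},$$
$$\partial_y\psi_{m,n}=-v_{m,n}\psi_{m,n}=-e^{A_{k-1}-A_k}e^{B_{k-1}-B_k}\psi_{m,n+1}.$$
Thus all $\psi_{m,n}$ are $C^1$. Suppose they are all $C^r$. Integrating the first equation in $x$ shows that
$$e^{(B_{k+1}-B_k)(y)}=\frac{\psi_{m,n}(0,y)-\psi_{m,n}(1,y)}{\int_0^1e^{(A_{k+1}-A_k)(x)}\psi_{m+1,n}(x,y)\,dx}$$
is $C^r$. By symmetry, so is $A_{k+1}-A_k$. The two equations then show that all $\psi_{m,n}$ are $C^{r+1}$. By induction, the $\psi_{m,n}$ and these differences are smooth.

Set $a_k^{ij}=(A_k^{ij}-A_{k-1}^{ij})'$ and $\phi_{m,n}=\psi_{m,n}e^{(A_k-A_0)+(B_k-B_0)}$. Then (1) and (2) hold, and (8) gives (3). ∎

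## 5. Solving the edge equations

Equations (1) and (2) give
$$\begin{aligned}
\partial_x\log u_{m,n}&=a_{k+1}+u_{m,n}-u_{m+1,n},&\quad \partial_y\log u_{m,n}&=-b_k+v_{m,n}-v_{m+1,n},\\
\partial_x\log v_{m,n}&=-a_k+u_{m,n}-u_{m,n+1},& \partial_y\log v_{m,n}&=b_{k-1}+v_{m,n}-v_{m,n+1}.
\end{aligned}\tag{9}$$
By (2), $\partial_yu_{m,n}=\partial_xv_{m,n}$. Substituting (9) and using $u_{m,n}v_{m+1,n}=v_{m,n}u_{m,n+1}$, we obtain the key identity
$$b_k(y)\,u_{m,n}(x,y)=a_k(x)\,v_{m,n}(x,y).\tag{10}$$
So for each edge and each $k$, all values of $a_k$ and $b_k$ have one common sign: positive, zero or negative.

This sign depends on neither the edge nor $k$. If some vertex has degree at least three, this holds for its edges by (3), and (3) carries it to all other edges. Otherwise $G$ is a cycle. Label it $\mathbb Z/d\mathbb Z$ with $o=0$, and put $e_i=(i,i+1)$. Then (3) reads
$$a_k^{e_i}=b_k^{e_{i-1}}\quad(1\le i<d),\qquad a_{k+1}^{e_0}=b_k^{e_{d-1}}.\tag{11}$$
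Going once around the cycle shifts $k$ by one, which proves the claim.

### 5.1 Sign zero: type I

Here $\partial_x\phi_{m,n}=-\phi_{m+1,n}$ and $\partial_y\phi_{m,n}=-\phi_{m,n+1}$ on every edge $e$. By Bernstein's theorem,
$$\phi_{m,n}=\int q^mq'^ne^{-qx-q'y}\,\mu_e(dq,dq')$$
for a finite measure $\mu_e$. After normalizing $\mu_e$, equation (1) becomes (I).

### 5.2 Nonzero sign: a dichotomy

For the rest of Section 5, no $a_k$ or $b_k$ vanishes. Put
$$\rho_k=\frac{a_k(x)}{b_k(y)}=\frac{u_{m,n}}{v_{m,n}}=\frac{\phi_{m+1,n}}{\phi_{m,n+1}},\qquad \lambda_k=\frac{\rho_{k+1}}{\rho_k}.$$
By (1),
$$u_{m+1,n}=\lambda_ku_{m,n+1},\qquad v_{m,n+1}=\lambda_{k-1}v_{m+1,n}.\tag{12}$$
Differentiating $\log\rho_k=\log u_{m,n}-\log v_{m,n}$ and using (9) gives
$$\begin{aligned}
(1-\lambda_k)\,u_{m,n+1}&=P_k(x):=a_k'/a_k-a_k-a_{k+1},\\
(1-\lambda_{k-1})\,v_{m+1,n}&=Q_k(y):=b_k'/b_k-b_k-b_{k-1}.
\end{aligned}\tag{13}$$
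The set $\{\lambda_k=1\}$ equals both $\{P_k=0\}\times[0,\infty)$ and $[0,\infty)\times\{Q_{k+1}=0\}$. It is therefore empty or the whole quadrant.

Call the edge **regular** if $\lambda_k\equiv1$ for all $k$, and **exceptional** otherwise. This does not depend on its orientation.

**Lemma 9.** On a regular edge there are constants $\tau_k>0$ with $a_{k+1}=\tau_ka_k$, $b_{k+1}=\tau_kb_k$ and $\tau_k\tau_{k+1}=1$. In particular the sequences $(a_k)$ and $(b_k)$ are 2-periodic.

*Proof.* The identity $\lambda_k\equiv1$ says that $a_{k+1}(x)/a_k(x)=b_{k+1}(y)/b_k(y)$, so both sides equal a constant $\tau_k>0$. Hence $a_k'/a_k$ does not depend on $k$. Since $P_k=0$, neither does $a_k+a_{k+1}$. Thus $a_{k+2}=a_k$. ∎

**Lemma 10.** On an exceptional edge the rates have the form (III), for some $C\ge0$ and positive constants $\bar u_k,\bar v_k$ such that $\bar u_k\bar v_{k+1}$ does not depend on $k$. Moreover
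$$a_k=\bar u_k-\bar u_{k-1},\qquad b_k=\bar v_k-\bar v_{k+1},\tag{14}$$
and neither $(a_k)$ nor $(b_k)$ is periodic.

*Proof.* **Large counts.** Let $c_{m,n}=\phi_{m+1,n+1}/\phi_{m,n}$. Call $(m,n)$ *stable* if $u_{m+1,n+1}\equiv u_{m,n}$ and $v_{m+1,n+1}\equiv v_{m,n}$. By (2), this holds exactly when $c_{m,n}$ is constant. Also
$$\frac{c_{m+1,n}}{c_{m,n}}=\frac{u_{m+1,n+1}}{u_{m,n}},\qquad \frac{c_{m,n+1}}{c_{m,n}}=\frac{v_{m+1,n+1}}{v_{m,n}}.$$
So stability passes from $(m,n)$ to $(m+1,n)$ and $(m,n+1)$, with the same constant $c$.

For some $k$, $\lambda_k$ is nowhere equal to $1$. By (13) and (10), the pairs $(m,n+1)$ with $m-n=k$ are then stable. Hence, for all sufficiently large $m$ and $n$,
$$u_{m,n}=\bar u_{m-n}(x,y),\qquad v_{m,n}=\bar v_{m-n}(x,y).$$
The functions $\bar u_k,\bar v_k$ are defined for all $k\in\mathbb Z$. They satisfy $\bar u_k\bar v_{k+1}=c$ and $\lambda_k=\bar u_{k+1}/\bar u_{k-1}$.

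**These functions are constant.** Put $w_k=\partial_y\bar u_k=\partial_x\bar v_k$. By (13), $\bar u_{k-1}-\bar u_{k+1}=P_k(x)$, so $w_{k+2}=w_k$ for all $k$. We have
$$\partial_x\log\bar u_k=a_{k+1}+\bar u_k-\bar u_{k+1},\qquad \partial_x\log\bar u_k=-\frac{w_{k+1}\bar u_k}{c},\qquad \partial_y\log\bar u_k=\frac{w_k\bar v_{k+1}}c .$$
The first equation is (9), and the other two use $\bar u_k\bar v_{k+1}=c$. Computing the mixed derivative from each gives
$$c(w_k-w_{k+1})=-w_kw_{k+1}-\bar u_k\,\partial_yw_{k+1}=w_kw_{k+1}+\bar v_{k+1}\,\partial_xw_k.\tag{15}$$

Choose $k$ with $\bar u_k\ne\bar u_{k+2}$ everywhere, so that also $\bar v_{k+1}\ne\bar v_{k+3}$ everywhere. Comparing (15) at $k$ and $k+2$ gives $\partial_yw_{k+1}=\partial_xw_k=0$. Then (15) forces $w_kw_{k+1}=0$ and $w_k=w_{k+1}$. By periodicity all the $w$'s vanish. Since $\bar u_k\bar v_{k+1}=c$, all $\bar u_k$ and $\bar v_k$ are constants.

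Now (9) gives (14). The $a_k$ have a fixed nonzero sign, so $(\bar u_k)$ is strictly monotone. If $(a_k)$ or $(b_k)$ were periodic, some $\bar u_k$ or $\bar v_k$ would be negative.

**Small counts.** By strict monotonicity, $\lambda_k\ne1$ for every $k$. Equations (13), (12) and (10) then give $(u_{m,n},v_{m,n})=(\bar u_k,\bar v_k)$ for all $(m,n)\neq(0,0)$.

By (10), $(u_{0,0},v_{0,0})=\pi\cdot(\bar u_0,\bar v_0)$ for a positive function $\pi(x,y)$. Equations (9) and (14) give
$$d\log\pi=(\pi-1)(\bar u_0\,dx+\bar v_0\,dy).$$
Hence $1/\pi-1=Ce^{\bar u_0x+\bar v_0y}$. Positivity on the whole quadrant forces $C\ge0$. ∎

By (3), if one of the sequences $(a_k^{ij})_k$ at a vertex $i$ is periodic, then all of them are. They are constant in $k$ when $\deg i\ge3$. Lemmas 9 and 10 thus leave two cases: all edges are regular, or $G$ is a cycle and all edges are exceptional.

### 5.3 All edges regular: type II

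We first show that all $\tau_k$ equal $1$. If some vertex has degree at least three, this holds on its edges and spreads to all edges by (3). On a cycle, (11) gives
$$\tau_k^{e_0}=\dots=\tau_k^{e_{d-1}}=\tau_{k+1}^{e_0},$$
and $\tau_k\tau_{k+1}=1$ finishes the argument.

So $a_k^{ij}=a^i$ depends only on the vertex $i$. The equation $P_k=0$ becomes $(a^i)'=2(a^i)^2$. Its nonzero solutions on all of $[0,\infty)$ are
$$a^i(x)=-\frac1{2(\theta_i+x)}=-(\log L_i)',\qquad\theta_i>0.\tag{16}$$

Set $\chi_{m,n}=\phi_{m,n}(L_i/L_j)^k$. Since $\rho_k=L_j^2/L_i^2$, we have $\chi_{m+1,n}=\chi_{m,n+1}$. So $\chi_{m,n}=\chi_s$ depends only on $s=m+n$. Equations (1) and (2) become
$$(u_{m,n},v_{m,n})=\Big(\frac{L_j}{L_i},\frac{L_i}{L_j}\Big)\frac{\chi_{s+1}}{\chi_s},\qquad d\chi_s=-\chi_{s+1}\,dz_{ij}.$$
The level sets of $z_{ij}$ in the quadrant are connected. Hence $\chi_s$ is a function of $z=z_{ij}\in[0,\infty)$, with $\chi_s'=-\chi_{s+1}$. By Bernstein's theorem, $\chi_s=\int w^se^{-wz}\nu_e(dw)$ for a finite measure $\nu_e$. After normalizing $\nu_e$, this is (II).

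### 5.4 All edges exceptional: type III

For $z=i+kd$ with $0\le i<d$, define $q_z^+=\bar u_k^{e_i}$ and $q_{z+1}^-=\bar v_{k+1}^{e_i}$. By Lemma 10, $q_z^+q_{z+1}^-$ is $d$-periodic. By (14),
$$(q_z^++q_z^-)-(q_{z-d}^++q_{z-d}^-)=\begin{cases}a_k^{e_i}-b_k^{e_{i-1}},&i\ge1,\\ a_k^{e_0}-b_{k-1}^{e_{d-1}},&i=0.\end{cases}$$
Both expressions vanish by (11). So the rates are those of a process of type III. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

**Lemma 11.** Suppose that a time change $Y$ of $X$ is PE and has a continuous density. Suppose also that its rates are positive functions $r_{ij}(l)$ of the local times of $X$. Then the product of the $r_{ij}(l)$ along any closed path does not depend on $l$.

*Proof.* Let the closed path be based at $i$. Take a history that reaches $i$ instantaneously, then accumulates the local times $l$ and returns to $i$. Insert the closed path instantaneously, either at the first or at the last visit to $i$. The two resulting histories are equivalent. The insertion multiplies the density by the product at $0$ in the first case and by the product at $l$ in the second. ∎

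By Lemma 5, $Y$ is edge-local with rates that do not depend on the counts.

**(a)** In the case of sign zero, (9) shows that $u$ and $v$ are constant. Otherwise $\rho_k=u/v$ does not depend on $k$, so every edge is regular. Then (9) and (16) give $u=W_{ij}L_j/L_i$ for a constant $W_{ij}$, and (10) gives $v=W_{ij}L_i/L_j$.

**(b)** By Lemma 6 and (a), only a single edge remains to be treated. Lemma 11 gives $r_{ij}r_{ji}=c$. In the notation of Lemma 7, it follows that $p_{2n}(0,0)=c^n$. That lemma also gives $p_{2n}(0,0)=\int(qq')^nd\mu$ for $n\ge1$. Hence $\int qq'(qq'-c)^2d\mu=0$, so $qq'=c$ almost everywhere. Taking $n=1$ shows that $\mu$ has mass one.

**(c)** By Lemma 11, $f_{ij}(y)f_{ji}(x)/(h_i'(x)h_j'(y))$ is constant. So each $f_{ij}$ is a constant multiple of $h_j'$.

Reach $i$ instantaneously and follow the loop $iji$, with $X$-holding times either $(s,t,0)$ or $(0,t,s)$. The corresponding histories of $Y$ are equivalent. Their products of jump rates agree, because $f_{ji}/h_i'$ is constant. The other edges at $i$ and $j$ contribute equally to the two exponential factors. Therefore
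$$sf_{ij}(0)+tf_{ji}(s)=tf_{ji}(0)+sf_{ij}(t)\qquad(s,t\ge0).$$
It follows that $f_{ij}(t)=f_{ij}(0)+W_{ij}t$ with $W_{ij}=W_{ji}$, and $W_{ij}\ge0$ by positivity.

Since $f_{ij}$ is proportional to $h_j'$, the ratio $W_{ij}/f_{ij}(0)$ depends only on $j$. By connectedness, the $W_{ij}$ are all zero or all positive. In the second case put $\varphi_j=f_{ij}(0)/W_{ij}$. ∎

## 7. Proof of Theorem 3

In this section $k$ denotes a vertex.

**(a)** The process $Y=X\circ D^{-1}$ has rates $r_{ab}(l)=f_{ab}(l_a,l_b)/g_a(l)$. While $Y$ waits at $a$, the coordinate $l_a$ grows at speed $1/g_a(l)$. The hypotheses make the density of $Y$ continuous, so Lemmas 4 and 11 apply. Put $R_{ab}=\log r_{ab}$, $\Gamma_a=\log g_a$ and $\partial_a=\partial/\partial l_a$.

*A commutation relation.* Let $i\ne k$, and start from a history ending at $i$ with $X$-local times $l$. Consider two operations:

* wait at $i$ for $Y$-time $\varepsilon$;
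* go instantaneously to $k$, wait there for $Y$-time $\varepsilon$, and return instantaneously.

Performing them in the two orders gives equivalent histories. These stay equivalent under a common instantaneous continuation. So every $r_{ab}$ takes the same value at the two final local time vectors. These vectors differ by
$$\frac{\varepsilon^2}{g_ig_k}\big((\partial_k\Gamma_i)\mathbf 1_i-(\partial_i\Gamma_k)\mathbf 1_k\big)+o(\varepsilon^2).$$
Hence, for every oriented edge $ab$,
$$\partial_k\Gamma_i\ \partial_iR_{ab}=\partial_i\Gamma_k\ \partial_kR_{ab}.\tag{17}$$

*A potential.* Fix $k$ and put $\eta_a=\partial_k\Gamma_a$ for $a\ne k$. We must show that $\eta_a=0$. By Lemma 11, there are continuous functions $\pi_a(l)$ with $\pi_k=0$ and $\partial_kR_{ab}=\pi_b-\pi_a$.

On an edge $ab$ of $G-k$, this gives $\pi_b-\pi_a=-\eta_a=\eta_b$. Since $G-k$ is connected, neither $|\eta_a|$ nor
$$K:=\pi_a-\eta_a/2$$
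depends on $a\neq k$. We claim that
$$\eta_iK\le-\eta_i^2/2\qquad\text{for every }i\ne k.\tag{18}$$
Adding (18) for two adjacent vertices of $G-k$ gives $0\le-\eta_i^2$, which proves (a).

*Proof of (18).* We may assume $\eta_i\ne0$ at the point considered. We work in the $(l_i,l_k)$-plane through that point.

Suppose first that $\partial_i\Gamma_k\ne0$ at the point. Choose $b\sim k$ with $b\neq i$. Then $\partial_iR_{kb}=-\partial_i\Gamma_k$, so (17) gives $\pi_b=-\eta_i$. Thus
$$\eta_iK=-\eta_i^2-\eta_i\eta_b/2\le-\eta_i^2/2.$$
By continuity, (18) also holds at limits of such points.

In the remaining case, $\partial_i\Gamma_k$ vanishes near the point. By (17), neither $g_k$ nor any rate depends on $l_i$ there. For small $\varepsilon$, the trip to $k$ then contributes the same factor to the density in both orders. So the wait at $i$ does too. This means that the total rate $\sum_jr_{ij}$ is unchanged by a small increase of $l_k$. With the convention $r_{ik}=0$ if $i\not\sim k$, we get
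$$0=\partial_k\sum_{j\sim i}r_{ij}=-\eta_i\sum_{j\sim i,\ j\ne k}r_{ij}-\pi_ir_{ik}.$$
The sum over $j\neq k$ is positive, so $\eta_i\pi_i<0$. Hence $\eta_iK=\eta_i\pi_i-\eta_i^2/2<-\eta_i^2/2$. This proves (18).

**(b)** By Lemma 5, the rates of $Y$ have the same form as those of $X$. Let $j,k$ be distinct neighbours of $i$. Take a history ending at $i$ with local times $\ell$, and set all its holding times at $k$ to zero. Append, in either order, the instantaneous loop $iji$ and the loop $iki$ with a wait of length $\ell_k$ at $k$.

The factor contributed by $iki$ does not involve the counts on $\{i,j\}$, so it is the same in both orders. Hence the factor $r_{ij}r_{ji}$ contributed by $iji$ is also the same. Since $G$ has no triangles, $r_{ji}$ does not involve $\ell_k$. Therefore, at the end of any history ending at $i$, the rate $r_{ij}$ is unchanged when $\ell_k$ is replaced by $0$.

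Doing this for every neighbour $k\ne j$ of $i$ shows that $Y$, and hence $X$, is edge-local. ∎
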